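\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\e}{\varepsilon}
\newcommand{\heading}[1]{\bigskip\begin{center}\textbf{#1}\end{center}\nopagebreak}
\newenvironment{claim}[1]{\par\medskip\textbf{#1}\ \itshape}{\par\medskip}
\newenvironment{pf}{\textit{Proof.}\ }{\ q.e.d.\par\medskip}

\begin{document}

\begin{center}
{\large\textbf{Local Isometric Embedding Without Nash-Moser Iteration
When the Gaussian Curvature Vanishes to Finite Order on a Curve}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Khuri's local existence theorem for planar
Monge-Amp\`ere equations whose right-hand side vanishes to finite
order on a curve, together with its applications to isometric
embedding and to prescribed Gaussian curvature. The proof consists of
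a partial Legendre transform, one $L^2$ estimate, and Kakutani's fixed
point theorem. It uses neither Nash-Moser iteration nor a boundary
value problem, covers every order of vanishing and both signs, and
loses two derivatives instead of thirty-four.
\end{abstract}

\heading{0. Introduction}

Does a point of a Riemannian surface $(M^2,g)$ have a neighborhood that
embeds isometrically in $\R^3$? Call the point $0$, and let $K$ be the
Gaussian curvature. Classically the answer is yes if $g$ is analytic or
$K(0)\neq0$; see \cite{HH}. For sufficiently smooth metrics, Lin settled
the case $K\geq0$ \cite{L1} and the case $K(0)=0$, $\nabla K(0)\neq0$
\cite{L2}, and Han \cite{H1} simplified the second proof. Han, Hong, and
Lin \cite{HHL} treated a class of nonpositive curvatures. A change of
sign of finite order across a curve was handled independently by Khuri
\cite{K1} and Han \cite{H2}; for later developments see
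\cite{C,HK,K2}. Some hypothesis is needed: Pogorelov \cite{P} found a
$C^{2,1}$ metric with no local $C^2$ embedding, and the recent preprint
\cite{O} constructs a smooth metric with no smooth one.

Here we give a new proof of the three theorems of \cite{K1}. Let $\sigma$
be a smooth curve through the origin of the $(x,y)$ plane. A function
\emph{vanishes to order at least $j$ on $\sigma$} if it is $C^j$ and its
derivatives of order less than $j$ are zero whenever $(x,y)\in\sigma$.
We say that $K$ \emph{vanishes to finite order $m\geq1$ on $\sigma$} if it
vanishes to order at least $m$ and some derivative of order $m$ is
nonzero at the origin. Thus $m$ is the number $n+1$ of \cite{K1}.

\begin{claim}{Theorem 0.1.}
A metric $g\in C^r$, $r\geq10$, whose curvature vanishes to finite order
on $\sigma$ has a $C^{r-5}$ isometric embedding into $\R^3$ near the
origin.
\end{claim}

The reduction to a single equation is classical \cite{HH}. If
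$|\nabla z|_g<1$, the metric $g-dz^2$ is flat exactly when $z$ solves
Darboux's equation
\begin{equation}\label{darboux}
\det(z_{ij}-\Gamma^l_{ij}z_l)=K\,(\det g)(1-|\nabla z|_g^2).
\end{equation}
Euclidean coordinates for $g-dz^2$, together with $z$, then give the
embedding. Similarly, the graph of $z(x,y)$ has Gaussian curvature
$K(x,y)$ exactly when
\begin{equation}\label{graph}
\det(z_{ij})=K(1+|\nabla z|^2)^2 .
\end{equation}

\begin{claim}{Theorem 0.2.}
A function $K\in C^r$, $r\geq7$, that vanishes to finite order on
$\sigma$ is, near the origin, the Gaussian curvature of a $C^{r-2}$
graph.
\end{claim}

Both equations have the form
\begin{equation}\label{MA}
\det\big(z_{ij}+a_{ij}(x,y,z,\nabla z)\big)=K(x,y)f(x,y,z,\nabla z),
\end{equation}
where $a_{ij}=a_{ji}$ and $f>0$ are functions of $(x,y,z,p,q)$ defined
near $0\in\R^5$. The main result is the following.

\begin{claim}{Theorem 0.3.}
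Let $K,a_{ij},f\in C^r$, $r\geq7$. If $K$ vanishes to finite order $m$
on $\sigma$ and the $a_{ij}$ vanish there to order at least $m-1$, then
\eqref{MA} has a $C^{r-2}$ solution near the origin.
\end{claim}

Theorem 0.2 is a special case. In \cite{K1}, Theorems 0.2 and 0.3 are
stated for $r\geq58$ with $C^{r-34}$ solutions, and Theorem 0.1 for
$r\geq60$ with a $C^{r-36}$ embedding. The argument there is for odd
$m\geq3$, and other orders are referred to \cite{HHL,L1,L2}. We treat all
$m$ directly. As in \cite{K1}, the neighborhood may shrink as $r$ grows.

The earlier proofs known to us modify the linearized equation, solve it
with a loss of derivatives, and recover the loss by an iteration of
Nash-Moser type. Two observations make this unnecessary. First, after a
partial Legendre transform the linearization degenerates in the correct
way at \emph{every} small function, and not only at solutions. So it needs
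no modification. Second, if the equation is differentiated $r$ times in
one direction, the terms containing more than $r$ derivatives of the
unknown are linear in its $r$th derivative, and the other terms are in
$L^2$. It is therefore enough to solve a linear equation from $L^2$ to
$L^2$, which requires only an estimate for the adjoint on test functions.
The solution is not unique, but Kakutani's theorem does not require
uniqueness.

The individual tools are not new. The partial Legendre transform is
standard for Monge-Amp\`ere equations; see \cite{GP}. Our estimate uses the
multiplier method of Friedrichs \cite{F}, with multipliers related to
those of \cite{K1,K2}, and duality on a cylinder is used for the
linearized problem in \cite{K2}. Differentiating a fully nonlinear
equation to make it quasilinear is an old device. Fixed point or
compactness arguments replace Nash-Moser iteration in H\"ormander
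\cite{Ho} and, for quasilinear equations of real principal type, in
Dencker \cite{D}. The pairing of an adjoint estimate with Kakutani's
theorem comes from control theory; see Fabre, Puel, and Zuazua
\cite{FPZ}.

In \S1 we transform the equation and introduce the linear operator, which
is studied in \S2. The differentiated equation is examined in \S3, and
Theorem 0.3 is proved in \S4. The appendix, \S5, deduces Theorem 0.1.

\heading{1. Reduction to Canonical Form}

Rotate the coordinates so that $\sigma=\{y=\varphi(x)\}$ with
$\varphi(0)=\varphi'(0)=0$, and put $\rho=y-\varphi(x)$. This preserves
the form of \eqref{MA} and the hypotheses. By Taylor's formula in $y$, a
function $\Psi$ vanishing to order at least $j$ on $\sigma$ equals
$\rho^j(\partial_y^j\Psi(0)/j!+o(1))$ near the origin. Apply this to $K$,
$a_{ij}$, and their first derivatives. The only derivative of $K$ of order
$m$ that can be nonzero at the origin is $\partial_y^mK$, since the others
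are derivatives along $\sigma$ of functions vanishing on $\sigma$. Hence,
for a constant $k_0\neq0$,
\begin{gather}
K=\rho^m(k_0+o(1)),\qquad
\nabla K=m\rho^{m-1}(k_0\nabla\rho+o(1)),\label{hypK}\\
a_{ij}=O(|\rho|^{m-1}),\qquad \nabla a_{ij}=O(|\rho|^{m-2})
\qquad\text{if }m\geq2,\label{hypa}
\end{gather}
where $\nabla a_{ij}$ is the gradient in all five variables. From now on we
use only that the data are $C^r$ and satisfy \eqref{hypK}, \eqref{hypa}
for some $C^1$ function $\rho(x,y)$ with $\rho(0)=0$,
$\nabla\rho(0)=(0,1)$.

We may assume $a_{ij}(0)=0$. This is automatic for $m\geq2$. For $m=1$ it
is achieved by adding to $z$ the quadratic form with Hessian $a_{ij}(0)$.

Let $\T=\R/2\pi\mathbb{Z}$, $I=(-1,1)$, and $\Omega=\T\times I$, with
coordinates $(s,t)$. Fix $\chi\in C^\infty(\T)$ with $\chi(s)=s$ for
$|s|\leq1$, and let $\e>0$ be small. Regard
$J=(u,u_s,u_t,u_{ss},u_{st})$ as a variable in the unit ball of $\R^5$.
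Evaluate $K,f,a_{ij}$ at the point
\[
P=(x,y,z,p,q)=\Big(\e(\chi+u_s),\ \e t,\
\e^2\big(\tfrac12\chi^2+\chi u_s-u\big),\ \e\chi,\ -\e u_t\Big),
\]
put $\Delta=1+a_{11}(1+u_{ss})$, and define
\[
F(s,t,J)=a_{22}+
\frac{2a_{12}u_{st}+a_{11}u_{st}^2-(a_{12}^2+Kf)(1+u_{ss})}{\Delta}.
\]
For a function $u$ on $\Omega$, write $J(u)$ for its jet and
$F[u]=F(s,t,J(u))$. The equation that we shall solve is
\begin{equation}\label{main}
u_{tt}=F[u]\quad\text{in }\Omega .
\end{equation}

\begin{claim}{Lemma 1.1.}
If $u\in C^{r-2}(\Omega)$ solves \eqref{main} and $|J(u)|\leq\frac12$, then
\eqref{MA} has a $C^{r-2}$ solution near the origin, with
$(z,\nabla z)=O(\e)$.
\end{claim}

\begin{pf}
For $|s|,|t|<1$ put $p=\e s$, $y=\e t$, and
$w(p,y)=\e^2(\frac12s^2+u)$. Since $w_{pp}=1+u_{ss}\geq\frac12$ and
$|u_s|\leq\frac12$, the map $(p,y)\mapsto(x,y)=(w_p,y)$ is a $C^{r-3}$
diffeomorphism onto a neighborhood of the origin. Define
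$z(x,y)=pw_p-w$. Then $z_x=p$ and $z_y=-w_y$. So $z\in C^{r-2}$,
$(x,y,z,\nabla z)=P$, and
\[
z_{xx}=\frac1{w_{pp}},\qquad z_{xy}=-\frac{w_{py}}{w_{pp}},\qquad
z_{yy}=-w_{yy}+\frac{w_{py}^2}{w_{pp}} .
\]
As $w_{py}=u_{st}$ and $w_{yy}=u_{tt}$, substitution gives
\[
w_{pp}\big(\det(z_{ij}+a_{ij})-Kf\big)=\Delta\,(F[u]-u_{tt})=0 .
\]
\end{pf}

Denote by $F^1,F^2,F^{11},F^{12}$ the partial derivatives of $F$ with
respect to $u_s,u_t,u_{ss},u_{st}$. The point $P$ does not involve
$u_{ss}$ or $u_{st}$, so
\begin{equation}\label{disc}
F^{12}=2\lambda,\quad F^{11}=-(\lambda^2+\kappa),\qquad\text{where}\quad
\lambda=\frac{a_{12}+a_{11}u_{st}}{\Delta},\quad
\kappa=\frac{Kf}{\Delta^2}.
\end{equation}
Because $a_{ij}(0)=K(0)=0$, the functions $F,\lambda,\kappa$ of $(s,t,J)$
are $O(\e)$ in $C^r$.

We write $L^2H^j$ for $L^2(I;H^j(\T))$, and similarly $L^\infty H^j$ and
$C^0H^j$. The norm and inner product of $L^2(\Omega)$ are $\|\cdot\|$ and
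$(\cdot,\cdot)$. Let $\B$ be the set of real functions $V$ on $\Omega$ with
\begin{equation}\label{ball}
\|V\|_{L^2H^r}+\|V_t\|_{L^2H^{r-1}}+\|V_{tt}\|_{L^2H^{r-2}}
+\|V_{tt}\|_{L^\infty H^{r-3}}\leq\sqrt\e .
\end{equation}
Below, $\e$ is taken sufficiently small, and $o(1)$ refers to $\e\to0$.
Constants, and the symbols $O$ and $o$, are uniform in $\e$, in $V\in\B$,
and in $(s,t)$.

Fix $V\in\B$ and put $J=J(V)$. The first three terms of \eqref{ball}
control $V$ in $C^0H^{r-1}$ and $V_t$ in $C^0H^{r-2}$. Therefore
\begin{equation}\label{jet}
\|J\|_{L^2H^{r-2}}+\|J\|_{C^0H^{r-3}}+\|J_t\|_{L^\infty H^{r-4}}
=O(\sqrt\e).
\end{equation}
In particular $J_t$, $J_{st}$, and $\partial_s^jJ$ for $j\leq r-4$ are
$O(\sqrt\e)$ in $L^\infty$. Functions of $(s,t,J)$ will now be evaluated
along $V$, and subscripts $s,t$ denote total derivatives. If $\Psi$ is
$\lambda$, $\kappa$, $F$, or a first partial derivative of $F$, the chain
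rule gives
\begin{equation}\label{small}
\|\Psi\|_{C^0H^{r-3}}=O(\e),\qquad
\Psi,\Psi_s,\Psi_t,\Psi_{ss},\Psi_{st}=O(\e)\ \text{ in }L^\infty .
\end{equation}

The operator that appears when \eqref{main} is differentiated $r$ times in
$s$ is $L=L(V)=\partial_t^2-\A$, where $\A=\A(V)$ is given by
\[
\A Z=F^{12}Z_{st}+F^{11}Z_{ss}+\big(r(F^{12})_s+F^2\big)Z_t
+\big(r(F^{11})_s+F^1\big)Z_s .
\]
Its coefficients are $O(\e)$ in $C^0H^3$, since $r\geq7$. Functions in
$H^j(\T)$, $j\geq1$, are multipliers of $H^{-j}(\T)$. So for almost every
$t$,
\begin{equation}\label{mult}
\|\A Z\|_{H^{-j}}\leq C\e\big(\|Z\|_{H^{2-j}}+\|Z_t\|_{H^{1-j}}\big),
\qquad j=2,3.
\end{equation}
To describe the formal adjoint $L^*$, put
\[
D=\partial_t-\lambda\partial_s,\qquad h=\rho(P)/\e,\qquad k=k_0f(0).
\]

\begin{claim}{Lemma 1.2.}
The adjoint has the canonical form
\[
L^*v=D^2v+\kappa v_{ss}+bv_s+c\,Dv+dv,\qquad b,b_s,c,d=O(\e).
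\]
Moreover:

{\rm(i)} $h=t+o(1)$, $h_s=o(1)$, and $Dh=1+o(1)$;

{\rm(ii)} $\kappa=\e^mh^m(k+o(1))$, $D\kappa=m\e^mh^{m-1}(k+o(1))$, and
$\kappa_s=O(\e^m|h|^{m-1})$;

{\rm(iii)} if $m\geq2$ then $b=O(\e^{m-1}|h|^{m-2})$;

{\rm(iv)} if $m=2$ then $b=\e(b_0+o(1))$, where
$b_0=\partial_xa_{22}(0)-\partial_ya_{12}(0)$.
\end{claim}

\begin{pf}
By \eqref{disc},
\[
L^*v=v_{tt}-2\lambda v_{st}+(\lambda^2+\kappa)v_{ss}+cv_t
+\big(F^1-2\lambda_t-(r-2)(\lambda^2+\kappa)_s\big)v_s+dv,
\]
where $c=2(r-1)\lambda_s+F^2$, and $c,d=O(\e)$ by \eqref{small}. Insert
$v_t=Dv+\lambda v_s$ and
$v_{tt}-2\lambda v_{st}+\lambda^2v_{ss}=D^2v+(D\lambda)v_s$. This gives the
stated form, with
\begin{equation}\label{b}
b=F^1-\lambda_t-(r-2)\kappa_s+\lambda(\lambda_s+F^2).
\end{equation}
Hence $b,b_s=O(\e)$ by \eqref{small}.

By \eqref{jet} we have $P,P_s=O(\e)$ and $P_t=\e(0,1,0,0,0)+o(\e)$, which
gives (i). The factor $f/\Delta^2$ equals $f(0)+O(\e)$ and has first
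derivatives $O(\e)$, so (ii) follows from \eqref{hypK}.

Let $m\geq2$. By \eqref{hypK} and \eqref{hypa}, the functions $a_{ij}$ and
$Kf$, composed with $P$, are $O(\e^{m-1}|h|^{m-2})$. So are their total
derivatives in $t$ and their partial derivatives in $u_s$, because
differentiating $P$ produces a factor $\e$. Thus $F^1$, $\lambda$, and
$\lambda_t$ obey the same bound, and (iii) follows from \eqref{b} and (ii).

If $m=2$, the last two terms of \eqref{b} are $O(\e^2)$. Since $V_{st}$,
$V_{stt}$, $a_{ij}$, $K$, and $\nabla K$ are all $o(1)$, the formulas for
$F$ and $\lambda$ give $F^1=\e\,\partial_xa_{22}(0)+o(\e)$ and
$\lambda_t=\e\,\partial_ya_{12}(0)+o(\e)$. This is (iv).
\end{pf}

\heading{2. Linear Theory}

We first estimate $L^*$, and then solve $LZ=R$ by duality. Test functions
$v\in C_c^\infty(\Omega)$ are real, periodic in $s$, and zero near
$t=\pm1$. Integrals are over $\Omega$.

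\begin{claim}{Lemma 2.1.}
For all $V\in\B$ and $v\in C_c^\infty(\Omega)$ we have
$\|v\|\leq C\|L^*v\|$.
\end{claim}

\begin{pf}
All integrations by parts below follow from
\[
\int D\psi=\int\lambda_s\psi,\qquad (Dv)_s=D(v_s)-\lambda_sv_s,
\]
where $\psi$ is Lipschitz with compact support. Taking $\psi=tv^2$ gives
$\|v\|\leq3\|Dv\|$. Put $Qv=D^2v+\kappa v_{ss}+bv_s$. Since $c,d=O(\e)$, it
suffices to prove
\begin{equation}\label{goal}
\|Dv\|\leq C\|Qv\| .
\end{equation}

Suppose first that $m$ is even and $k>0$. Then $\kappa\geq0$, and
\[
-(Qv,v)=\int(Dv)^2+\kappa v_s^2-\lambda_sv\,Dv
+\tfrac12(b_s-\kappa_{ss})v^2\ \geq\ \tfrac12\|Dv\|^2 ,
\]
which proves \eqref{goal}.

In the remaining cases we use the identity, valid for Lipschitz $\alpha$,
\begin{equation}\label{energy}
\begin{split}
2(Qv,\alpha Dv)=\int&(\lambda_s\alpha-D\alpha)(Dv)^2
+\big(D(\alpha\kappa)+\lambda_s\alpha\kappa\big)v_s^2\\
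&+2\big(\alpha b-(\alpha\kappa)_s\big)v_s\,Dv .
\end{split}
\end{equation}
Choose $\alpha$, and a weight $\omega\geq0$, as follows:
\[
\begin{array}{lll}
m\text{ odd:}&\alpha=3\operatorname{sgn}k-h,&\omega^2=\e^mh^{m-1};\\[2pt]
m\text{ even},\ k<0\text{:}\quad&\alpha=-h,&\omega^2=\e^mh^m.
\end{array}
\]
We read off the three coefficients in \eqref{energy} from Lemma 1.2. The
first is $1+o(1)$. Next,
\[
D(\alpha\kappa)=
\begin{cases}
\omega^2\big(3m|k|-(m+1)kh+o(1)\big)&\text{if $m$ is odd},\\
\omega^2\big((m+1)|k|+o(1)\big)&\text{if $m$ is even},
\end{cases}
\]
while $\alpha\kappa$ and $(\alpha\kappa)_s$ are $O(\omega^2)=o(\omega)$.
As $|h|\leq1+o(1)$, the second coefficient is at least
$\frac12|k|\omega^2$. Finally,
\[
\alpha b=
\begin{cases}
O(\e)=o(\omega)&\text{if }m=1,\\
-\e b_0h+o(\omega)&\text{if }m=2,\\
O(\e^{m/2-1}\omega)=o(\omega)&\text{if }m\geq3.
\end{cases}
\]
The last line uses (iii), with $m-2\geq(m-1)/2$ for odd $m$ and
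$m-1\geq m/2$ for even $m$. The terms $o(\omega)v_sDv$ are absorbed by the
two squares. Setting $b_0=0$ when $m\neq2$, we obtain
\begin{equation}\label{almost}
\tfrac12\|Dv\|^2\leq C\big(\|Qv\|+\e|b_0|\,\|v_s\|\big)\|Dv\| .
\end{equation}
If $b_0=0$ this is \eqref{goal}. If $b_0\neq0$, so that $m=2$, observe that
\[
\int v_sD^2v=\int\big(\lambda_sv_s-D(v_s)\big)Dv=-\int(Dv)_sDv=0 .
\]
Therefore, by (ii) and (iv),
\[
(Qv,v_s)=\int\big(b-\tfrac12\kappa_s\big)v_s^2=\e\int(b_0+o(1))v_s^2 .
\]
Thus $\e|b_0|\,\|v_s\|\leq2\|Qv\|$, and \eqref{almost} again gives
\eqref{goal}.
\end{pf}

Regularity in $t$ will come from the following elementary fact.

\begin{claim}{Lemma 2.2.}
If $Z\in L^2(\Omega)$ and $Z_{tt}=\partial_tg_1+g_2$ in distributions, then
\[
\|Z_t\|_{L^2H^{-1}}\leq
C\big(\|Z\|+\|g_1\|_{L^2H^{-1}}+\|g_2\|_{L^2H^{-2}}\big).
\]
\end{claim}

\begin{pf}
Suppose $\zeta''=\gamma_1'+\gamma_2$ on $(0,1)$. Then
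$\zeta'=\gamma_1+\int_0^t\gamma_2+\text{const}$. Testing against a fixed
bump function bounds the constant, and so $\|\zeta'\|_{L^2}$, by the $L^2$
norms of $\zeta,\gamma_1,\gamma_2$. For the same equation on $I$, divide $I$
into $n$ equal intervals, rescale this estimate to each, and sum the
squares. The result is
\[
n^{-1}\|\zeta'\|_{L^2(I)}\leq C\big(\|\zeta\|_{L^2(I)}
+n^{-1}\|\gamma_1\|_{L^2(I)}+n^{-2}\|\gamma_2\|_{L^2(I)}\big).
\]
Apply this to the $j$th Fourier coefficient of $Z$ with $n=1+|j|$, square,
and sum over $j$.
\end{pf}

\begin{claim}{Theorem 2.1.}
For every $V\in\B$ and every real $R\in L^2(\Omega)$, the equation $LZ=R$
has a real solution with
\[
\|Z\|+\|Z_t\|_{L^2H^{-1}}+\|Z_{tt}\|_{L^2H^{-2}}\leq C\|R\| .
\]
\end{claim}

\begin{pf}
By Lemma 2.1, the functional $L^*v\mapsto(R,v)$ is well defined on
$L^*C_c^\infty(\Omega)\subset L^2(\Omega)$, with norm at most $C\|R\|$. The
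Riesz theorem gives $Z$ with $\|Z\|\leq C\|R\|$ and $(Z,L^*v)=(R,v)$ for all
test functions $v$. Write
\[
L^*v=v_{tt}+e_1v_{st}+e_2v_{ss}+e_3v_t+e_4v_s+e_5v,
\]
where the $e_i$ are bounded. Then $Z_{tt}=\partial_tg_1+g_2$ with
\[
g_1=e_3Z-(e_1Z)_s,\qquad g_2=R-(e_2Z)_{ss}+(e_4Z)_s-e_5Z ,
\]
and Lemma 2.2 bounds $Z_t$. Now $\A Z$ is defined in $L^2H^{-2}$ by
\eqref{mult}, and mollifying $Z$ in $s$ shows that
$\langle\A Z,v\rangle=(Z,\A^*v)$. Hence $Z_{tt}=\A Z+R$, and \eqref{mult}
bounds $Z_{tt}$.
\end{pf}

\heading{3. The Remainder Estimate}

We now check that $\A$ contains every term of the differentiated equation
that is not in $L^2$. Let $\bar u(t)$ be the mean of $u(\cdot,t)$ over $\T$,
and put
\[
\Lambda u=\partial_s^ru+\bar u .
\]
The mean is added so that $\Lambda:H^{j+r}(\T)\to H^j(\T)$ is an isomorphism
for every $j$. Note that $\Lambda$ commutes with $\partial_t$.

\begin{claim}{Proposition 3.1.}
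For $V\in\B$, the remainder
\[
R(V)=\Lambda F[V]-\A(V)\Lambda V
\]
belongs to $L^2(\Omega)$, and $\|R(V)\|\leq C\e$.
\end{claim}

\begin{pf}
Let $F_J$ be the gradient of $F$ in $J$. The chain rule gives
\begin{equation}\label{chain}
\partial_s^rF[V]=F_J\cdot\partial_s^rJ+r(F_J)_s\cdot\partial_s^{r-1}J+R_0 .
\end{equation}
Here $R_0$ is a linear combination of terms, each a partial derivative of
$F$ of order at most $r$ times a possibly empty product of components of
$\partial_s^{j_1}J,\dots,\partial_s^{j_l}J$, where
\[
1\leq j_i\leq r-2,\qquad j_1+\dots+j_l\leq r .
\]
Since $2(r-3)>r$, at most one $j_i$ exceeds $r-4$. By \eqref{jet}, one
factor is bounded in $L^2$ and the others in $L^\infty$. As $F$ is $O(\e)$
in $C^r$, we get $\|R_0\|\leq C\e$. Formula \eqref{chain} is first obtained
for $J$ smooth in $s$. It extends to $J(\cdot,t)\in H^{r-2}(\T)$ by
approximation, since its right side is continuous from $H^{r-2}$ to
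$H^{-2}$.

Put $Z=\Lambda V$. Then $\partial_s^{r+1}V=Z_s$ and
$\partial_s^rV_t=Z_t-\bar V_t$. So the first two terms on the right of
\eqref{chain} equal $\A Z$ plus multiples of
\[
\partial_s^rV,\qquad\partial_s^{r-1}V,\qquad\partial_s^{r-1}V_t,\qquad
\bar V_t .
\]
These four functions are bounded in $L^2$ by \eqref{ball}, and their
coefficients are $O(\e)$ by \eqref{small}. The mean of $F[V]$ is also
$O(\e)$.
\end{pf}

\heading{4. The Fixed Point Procedure}

We use Kakutani's theorem in the form due to Fan and Glicksberg.

\begin{claim}{Theorem 4.1 \cite{Fan,G}.}
Let $\B$ be a nonempty compact convex subset of a Banach space. Suppose
that $S$ assigns to each $V\in\B$ a nonempty convex set $S(V)\subset\B$, and
that $\{(V,W):W\in S(V)\}$ is closed. Then $u\in S(u)$ for some $u\in\B$.
\end{claim}

The set $\B$ defined by \eqref{ball} is convex and bounded in
$H^1(\Omega)$. It is closed in $L^2(\Omega)$, because the norms in
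\eqref{ball} are lower semicontinuous under convergence of distributions.
Hence it is compact in $L^2(\Omega)$. For $V\in\B$, let $S(V)$ be the set of
all $W\in\B$ such that
\begin{equation}\label{scheme}
W_{tt}=F[V]+\Lambda^{-1}\A(V)\Lambda(W-V).
\end{equation}
This equation is affine in $W$, so $S(V)$ is convex. For $W=V$ it is
exactly \eqref{main}.

\begin{claim}{Proposition 4.1.}
The set $S(V)$ is nonempty for every $V\in\B$.
\end{claim}

\begin{pf}
Equation \eqref{scheme} is equivalent to $L(V)\Lambda W=R(V)$. By Theorem
2.1 and Proposition 3.1 it has a solution $W=\Lambda^{-1}Z$ for which the
first three norms in \eqref{ball} are $O(\e)$. Consequently
$Y=\Lambda(W-V)$ is bounded in $C^0H^{-1}$, and $Y_t$ in $C^0H^{-2}$. By
\eqref{mult} with $j=3$, the last term of \eqref{scheme} is $O(\e)$ in
$L^\infty H^{r-3}$. So is $F[V]$, by \eqref{small}. Thus all four norms of
$W$ are $O(\e)$, and their sum is at most $\sqrt\e$ for small $\e$.
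\end{pf}

We now fix $\e$.

\begin{claim}{Proposition 4.2.}
The graph of $S$ is closed in $L^2(\Omega)\times L^2(\Omega)$.
\end{claim}

\begin{pf}
Let $W_n\in S(V_n)$, with $V_n\to V$ and $W_n\to W$ in $L^2$. The $V_n$ are
bounded in $H^1(I;H^{r-1})$, and their $t$-derivatives in
$H^1(I;H^{r-2})$. By the Rellich and Arzel\`a-Ascoli theorems,
$J(V_n)\to J(V)$ in $C^0H^{r-4}\subset C^0H^3$. Hence $F[V_n]\to F[V]$
uniformly, and the coefficients of $\A(V_n)$ converge to those of $\A(V)$
in $C^0H^2$. The derivatives of $\Lambda(W_n-V_n)$ that these coefficients
multiply are bounded in $L^2H^{-2}$, and so converge weakly there.
Therefore the products converge weakly in $L^2H^{-2}$, and \eqref{scheme}
passes to the limit.
\end{pf}

\textit{Proof of Theorem 0.3.} Theorem 4.1 gives $u\in\B$ with
$u_{tt}=F[u]$. Since $u\in C^0H^{r-1}$ and $u_t\in C^0H^{r-2}$, the
derivatives $\partial_s^i\partial_t^ju$ with $i+j\leq r-2$ are continuous for
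$j=0,1$. For $j\geq2$ they equal $\partial_s^i\partial_t^{j-2}F[u]$. This
expression involves only derivatives of $u$ of order at most $r-2$, with at
most $j-1$ differentiations in $t$. By induction on $j$ we conclude that
$u\in C^{r-2}(\Omega)$. Since $|J(u)|=O(\sqrt\e)$, Lemma 1.1 completes the
proof. q.e.d.\medskip

\textbf{Remark.} The first case of Lemma 2.1 uses only $\kappa\geq0$ and
\eqref{small}. So the same proof gives a $C^{r-2}$ solution of \eqref{MA}
whenever $K\geq0$ and $K(0)=0$, with no vanishing hypothesis on $K$ or
$a_{ij}$ along a curve. This is the situation studied by Lin \cite{L1}.

\heading{5. Appendix}

We prove Theorem 0.1. The point is to find coordinates in which the
Christoffel symbols vanish to high order on $\sigma$, whether or not
$\sigma$ is a geodesic. We obtain them by developing $\sigma$ into the
plane.

Let $\xi$ be arclength on $\sigma$, measured from the origin, and let $\eta$
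be the signed distance to $\sigma$. These Fermi coordinates form a
$C^{r-1}$ chart, in which $g=d\eta^2+G^2d\xi^2$ with $G\in C^{r-2}$ and
\[
G_{\eta\eta}=-KG,\qquad G(\xi,0)=1,\qquad G_\eta(\xi,0)=-\gamma(\xi).
\]
Here $\gamma\in C^{r-1}$ is the geodesic curvature of $\sigma$. Let
$\sigma_0(\xi)$ be the unit speed plane curve with curvature $\gamma$,
$\sigma_0(0)=0$, and $\sigma_0'(0)=(1,0)$. Let $\nu_0$ be its unit normal,
with $\nu_0(0)=(0,1)$. Then $(x,y)=\sigma_0(\xi)+\eta\nu_0(\xi)$ is another
$C^{r-1}$ chart, and
\[
dx^2+dy^2=d\eta^2+G_0^2d\xi^2,\qquad G_0=1-\gamma\eta .
\]
In this chart \eqref{darboux} has the form \eqref{MA}, with $C^{r-3}$ data
$a_{ij}=-\Gamma^1_{ij}p-\Gamma^2_{ij}q$, $K$, and
$f=(\det g)(1-|(p,q)|_g^2)$.

Take $\rho=\eta$. Condition \eqref{hypK} holds, since up to the value of
$k_0\neq0$ it is unaffected by $C^1$ changes of coordinates or of the
defining function of $\sigma$. To check \eqref{hypa}, let $m\geq2$. The
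derivatives of $K$ of order $j\leq2$ are $O(|\eta|^{m-j})$. The function
$G-G_0$ satisfies $(G-G_0)_{\eta\eta}=-KG$ with zero Cauchy data on
$\eta=0$. Integrating in $\eta$ shows that its derivatives of order at most
two are $O(|\eta|^m)$. The same is then true of $g_{ij}-\delta_{ij}$ in the
chart $(x,y)$. Hence $\Gamma^l_{ij}$ and $\nabla\Gamma^l_{ij}$ are
$O(|\eta|^m)$, and \eqref{hypa} holds.

Since $r-3\geq7$, the argument of \S\S1--4 gives a solution $z\in C^{r-5}$
of \eqref{darboux} with $|\nabla z|_g<1$. The metric $g-dz^2$ is flat and of
class $C^{r-6}$. It therefore has a local parallel orthonormal coframe of
class $C^{r-6}$. The two forms of this coframe are closed, so they equal
$dX$ and $dY$ with $X,Y\in C^{r-5}$. Then $g=dX^2+dY^2+dz^2$, and
$(X,Y,z)$ is a $C^{r-5}$ isometric embedding of a neighborhood of the
origin. q.e.d.

\end{document}
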